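\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\Pic}{Pic}

\title[A power saving for a singular cubic surface]{Manin's conjecture with a power saving for the cubic surface of type $2\mathbf{A}_2+\mathbf{A}_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Manin--Peyre conjecture, with a full polynomial main term and a power saving, for the split cubic surface of singularity type $2\mathbf{A}_2+\mathbf{A}_1$ over every number field. For the usual height over $\Q$, the error term is $O(B^{12/13+\eps})$ and the height zeta function continues to $\Re(s)>7/8$. The proof expresses this function as a moment of Hecke $L$-functions, which is estimated with the large sieve.
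\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The conjectures of Manin \cite{FMT} and Peyre \cite{Pe} describe the number of rational points of bounded height on a Fano variety. We are concerned with their strong form for singular cubic surfaces.

Let $K$ be a number field of degree $n$. We write $|\cdot|_v$ for the module of the completion $K_v$, and $n_v=[K_v:\R]$ for $v\mid\infty$. We consider heights $H(x)=\prod_v\|x\|_v$ on $\mathbb{P}^3(K)$, where
\[
\|x\|_v=\max_j|x_j|_v\quad(v\nmid\infty),\qquad \|x\|_v=F_v(x)^{n_v}\quad(v\mid\infty).
\]
Here $F_v$ is any positive Lipschitz function on $K_v^4\setminus\{0\}$ with $F_v(ax)=|a|F_v(x)$, for instance a norm. We call $H$ \emph{standard} if each $F_v$ is the maximum norm, and \emph{smooth} if each $F_v$ is of class $C^\infty$. If $U$ is the complement of the lines on a cubic surface $V$ with rational double points, we set
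\[
N_{U,H}(B)=\#\{x\in U(K):H(x)\le B\},\qquad Z_{U,H}(s)=\sum_{x\in U(K)}H(x)^{-s}.
\]
For split $V$, the strong form of the conjecture predicts that
\begin{equation}\label{strong}
N_{U,H}(B)=c_{V,H}\,B\,P(\log B)+O(B^{1-\delta+\eps})
\end{equation}
for some $\delta>0$ and all $\eps>0$, where $c_{V,H}$ is Peyre's constant and $P$ is monic of degree $6$.

Toric surfaces are covered by the work of Batyrev and Tschinkel \cite{BT}. For the standard height over $\Q$, la Bret\`eche \cite{Br} proved \eqref{strong} with $\delta=1/8$ for the toric cubic surface, of type $3\mathbf{A}_2$. La Bret\`eche, Browning and Derenthal \cite{BBD} obtained $\delta=1/11$ for the type $\mathbf{E}_6$. Asymptotic formulae without a power saving have been found over $\Q$ for surfaces of types $\mathbf{D}_5$ \cite{BrD}, $\mathbf{D}_4$ \cite{LB2}, $\mathbf{A}_5+\mathbf{A}_1$ \cite{BaD} and, in a recent preprint, $4\mathbf{A}_1$ \cite{Zh}. The type $\mathbf{E}_6$ has also been treated over imaginary quadratic fields \cite{DF}.

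From now on, $V$ is the surface of type $2\mathbf{A}_2+\mathbf{A}_1$ given by
\[
x_3^2(x_1+x_3)+x_0x_1x_2=0,
\]
so that $U$ is defined by $x_0x_1x_2x_3\neq0$. For the standard height over $\Q$, Le Boudec \cite{LB} proved that
\[
N_{U,H}(B)=c_{V,H}B(\log B)^6+O\big(B(\log B)^5\log\log B\big).
\]
He remarked that an estimate such as \eqref{strong} appears difficult to obtain for singularities as mild as these. To our knowledge, no power saving has since been published for $V$. We prove the following results.

\begin{theorem}\label{main}
For every number field $K$ and every height $H$ as above, the estimate \eqref{strong} holds with $\delta=1/(21n+8)$. If $K=\Q$ and $H$ is standard, then
\[
N_{U,H}(B)=c_{V,H}\,B\,P(\log B)+O(B^{12/13+\eps}).
\]
\end{theorem}

\begin{theorem}\label{zeta}
Assume either that $H$ is smooth, or that $K=\Q$ and $H$ is standard. Then $(s-1)^7Z_{U,H}(s)$ extends holomorphically to $\Re(s)>7/8$, with polynomial growth in vertical strips. In the second case, there is moreover a polynomial $P_1$ of degree $6$ such that
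\begin{equation}\label{cesaro}
\frac1B\int_0^BN_{U,H}(y)\,\D y=B\,P_1(\log B)+O(B^{7/8+\eps}).
\end{equation}
\end{theorem}

Thus the exponent $7/8$ obtained in \cite{Br} for the toric surface holds for $V$ after one averaging. We have not been able to remove the average from \eqref{cesaro}, and we do not claim that our exponents are optimal.

We start from the universal torsor of \cite{De,LB}, whose equation is
\begin{equation}\label{torsor}
\eta_3\eta_5\eta_7^2+\eta_1\eta_6\eta_8+\eta_9\eta_{10}=0.
\end{equation}
We keep Le Boudec's idea of reading it as a congruence modulo the smaller of $\eta_9$ and $\eta_{10}$. However, we make this choice only after a M\"obius inversion, and by means of a contour integral. The latter device resembles the formula for the divisor function used by Young \cite{Yo} and Bettin \cite{Be}, which led Bettin and Destagnol \cite{BeD} to power savings on other trinomial torsors. The Poisson formula on an adelic torus, as in \cite{BT}, then gives an exact expression for $Z_{U,H}(s)$. In contrast with the toric case, characters of every conductor occur. Since we can average over the conductor, the large sieve replaces the results of Deligne and of Friedlander and Iwaniec on which \cite{LB} depends.

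Section \ref{prelim} contains the mean value estimates. Sections \ref{sectorsor} and \ref{secpeyre} deal with the torsor and with Peyre's constant, and both theorems are proved in section \ref{secproof}.

Throughout, $\eps>0$ is arbitrarily small and $A>0$ is arbitrarily large. Implied constants may depend on them and on $K$ and $H$. We write $\mathcal{O}$ for the ring of integers, $d_K$ for the discriminant, $\kappa$ for the residue of $\zeta_K$ at $1$, and $q$ for the norm of a prime ideal $\p$. We also set $G(z)=\exp(z^2)$.

\section{Preliminaries}\label{prelim}

\subsection{A lemma on logarithmic measures}

For $R\ge2$, let $\nu_R$ be the measure $\D t/(1+|t|)$ on $[-R,R]$.

\begin{lemma}\label{marginal}
Let $\ell$ be a fixed non-zero linear form on $\R^r$. The image of $\nu_R^{\otimes r}$ under $\ell$ is $\ll(\log R)^{r-1}\nu_{cR}$, for some $c=c(\ell)$.
\end{lemma}

\begin{proof}
The mass of $\nu_R$ is $O(\log R)$, and a fixed dilation only changes the constants. If $t+t'=y$, then $\max(|t|,|t'|)\ge|y|/2$, whence $\nu_R*\nu_R\ll(\log R)\nu_{2R}$. The result follows by induction on $r$.
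\end{proof}

\subsection{Moments of Hecke $L$-functions}

Let $\X$ be the group of unitary idele class characters of $K$, and let $\X^1$ be the discrete subgroup of those which are trivial on the diagonal $\R_{>0}\subset K_\infty^*$. Each $\omega\in\X$ is uniquely of the form $\chi|\cdot|^{it}$ with $\chi\in\X^1$. We give $\X$ the product of the counting measure and $\D t$.

Let $\cond(\omega)$ be the norm of the conductor. For $v\mid\infty$, write $\omega_v(y)=|y|_v^{it_v}(y/|y|)^{k_v}$, with $k_v\in\{0,1\}$ if $v$ is real, and set $C_v(\omega)=(1+|t_v|+|k_v|)^{n_v}$. For $Q\geq 1$ and $R_v\ge1$, we put
\[
\X(Q,\mathbf{R})=\{\omega:\cond(\omega)\le Q,\ C_v(\omega)\le R_v\text{ for all }v\mid\infty\},\qquad R=\prod_vR_v.
\]
If the restriction of $\omega$ to $\prod_\p\mathcal{O}_\p^*$ is fixed, then $\omega_\infty$ lies in one coset of the dual of $K_\infty^*/\mathcal{O}^*$, and it determines $\omega$ up to a class group character. Hence such $\omega\in\X(Q,\mathbf{R})$ have measure $O(R)$, and $\X(Q,\mathbf{R})$ has measure $O(Q^2R)$.

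The next two lemmas follow the classical arguments of Gallagher \cite{Ga} and Huxley \cite{Hu} (see also \cite{Du}). We include proofs because the $R_v$ must be allowed to have different sizes.

\begin{lemma}\label{sieve}
For $N\geq1$ and complex numbers $c_\mathfrak{a}$ indexed by the ideals of norm at most $N$,
\[
\int_{\X(Q,\mathbf{R})}\Big|\sum_{\mathfrak{a}}c_\mathfrak{a}\overline{\omega}(\mathfrak{a})\Big|^2\D\omega\ll N^\eps(Q^2R+N)\sum_\mathfrak{a}|c_\mathfrak{a}|^2.
\]
\end{lemma}

\begin{proof}
After splitting the sum into $O(\log 2N)$ parts and changing $N$, we may assume that $\mathfrak{a}=\alpha\mathfrak{b}^{-1}$, where $\mathfrak{b}$ is a fixed ideal, $\alpha\in\mathfrak{b}$, and $\alpha N^{-1/n}$ lies in a fixed small ball of $K_\infty^*$. If $\omega$ has conductor $\mathfrak{q}$, then $\overline{\omega}(\mathfrak{a})=\omega_\infty(\alpha)\vartheta(\alpha)$ up to a unimodular factor depending only on $\omega$. Here $\vartheta$ is a primitive multiplicative character of $\mathfrak{b}/\mathfrak{bq}\simeq\mathcal{O}/\mathfrak{q}$.

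Let $\mathcal{N}\subset K_\infty^*$ be given by $|y_v-1|\le cR_v^{-1/n_v}$, with $c>0$ small. It has measure $\asymp R^{-1}$, and $|\int_\mathcal{N}\omega_\infty|\gg R^{-1}$ on $\X(Q,\mathbf{R})$. The support of the function
\[
S_\vartheta(y)=\sum_{\alpha\in y\mathcal{N}}c_\mathfrak{a}\vartheta(\alpha)
\]
injects into $K_\infty^*/\mathcal{O}^*$. Plancherel's formula on this group, applied for each $\vartheta$, bounds our integral by $O(R^2\int\sum_\vartheta|S_\vartheta(y)|^2\D^*y)$.

Expanding $\vartheta$ in Gauss sums and using orthogonality, we get
\[
\sum_\vartheta|S_\vartheta(y)|^2\le\sum_\gamma\Big|\sum_{\alpha\in y\mathcal{N}}c_\mathfrak{a}\exp(2\pi i\operatorname{Tr}\gamma\alpha)\Big|^2.
\]
Here $\gamma$ runs over the elements of $K/\mathfrak{b}^\vee$ whose annihilator has norm at most $Q$, and $\mathfrak{b}^\vee$ is the dual lattice. Two distinct elements of $K$ representing such classes differ by an element of norm $\gg Q^{-2}$. The set $y\mathcal{N}$ lies in a product of intervals and discs of volume $\asymp N/R$. A translate of the dual box, which has volume $\asymp R/N$, therefore contains $O(1+Q^2R/N)$ representatives. We apply duality and Poisson summation, with a majorant whose Fourier transform is supported in the dual box. This bounds the right-hand side by $O((N/R+Q^2)\sum_{\alpha\in y\mathcal{N}}|c_\mathfrak{a}|^2)$. It remains to integrate over $y$.
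\end{proof}

For $\chi\in\X^1$, we define an entire function $L^\flat$ by
\begin{equation}\label{flat}
L(1+z,\chi)=\mathbf{1}_{\chi=1}\frac{\kappa G(z)}{z}+L^\flat(z,\chi),
\end{equation}
and we write $L^\flat(b,\chi|\cdot|^{it})=L^\flat(b+it,\chi)$. For bounded $b\ge-1$, the convexity bound on $\X(Q,\mathbf{R})$ reads
\begin{equation}\label{convex}
L^\flat(b,\omega)\ll(QR)^{\max(0,-b/2)+\eps}.
\end{equation}
Set
\[
M_p(b)=M_p(b;Q,R)=\max\left(1,\ (QR)^{-1/2-b},\ (QR)^{-b/2}(Q^2R)^{-1/p}\right).
\]
This quantity is non-decreasing in $R$, and its logarithm is convex in $b$.

\begin{lemma}\label{moments}
Let $p\geq2$ be a fixed even integer, let $a\in\{1,-1,-2\}$, and let $b\ge-1$ be bounded. If $\cond(\omega')=1$ and $C_v(\omega')\ll R_v$ for all $v\mid\infty$, then
\[
\left(\frac1{Q^2R}\int_{\X(Q,\mathbf{R})}|L^\flat(b,\omega^a\omega')|^p\,\D\omega\right)^{1/p}\ll(QR)^\eps M_p(b).
\]
\end{lemma}

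\begin{proof}
First let $a=\pm1$, so that we may assume $a=1$ and $\omega'=1$. For $b\ge-\eps$, we use \eqref{convex}. For $-1/2\le b\le-\eps$, we use the approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK} and separate the variables by Mellin inversion. This reduces the problem to sums
\[
N^{-1-b}\sum_{\mathrm{N}\mathfrak{a}\asymp N}c_\mathfrak{a}\omega(\mathfrak{a}),\qquad N\ll(QR)^{1/2+\eps},
\]
with bounded coefficients independent of $\omega$. The dual sums are included: if $C$ is the analytic conductor, their weight $C^{-1/2-b}N^b$ is $\ll (QR)^\eps N^{-1-b}$ in their effective range. We apply lemma \ref{sieve} to the $(p/2)$-th power of such a sum. Its $p$-th moment is then $\ll(QR)^\eps(Q^2R+(QR)^{-bp/2})$, as required. The case $b<-1/2$ follows from the case $-1-b$ by the functional equation, which costs a factor $(QR)^{-1/2-b}$.

Now let $a=-2$. There are $O(Q^\eps)$ quadratic characters to a given modulus of norm at most $Q$. Hence a character with $\cond\asymp Q'$ has $O(Q^{1+\eps}/Q')$ preimages under $\omega\mapsto\omega^{-2}\omega'$. It remains to note that $Q'M_p(b;Q',R)^p\le QM_p(b;Q,R)^p$ for $Q'\le Q$. This is seen by distinguishing the cases $-bp/2\ge1$ and $-bp/2<1$.
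\end{proof}

\section{The universal torsor}\label{sectorsor}

The torsor \eqref{torsor} maps to $V$ by $x_j=\prod_i\eta_i^{m_{ji}}$, where
\begin{align*}
\m_0&=(1,0,0,2,1,2,0,0,1,0),&\m_1&=(0,1,2,1,2,0,3,0,0,0),\\
\m_2&=(1,2,1,0,0,0,0,2,0,1),&\m_3&=(1,1,1,1,1,1,1,1,0,0).
\end{align*}
We only use the valuations of the $\eta_i$, so that units and ideal classes cause no difficulty. Points of $U$ are always normalized by $x_1=1$, and thus satisfy
\begin{equation}\label{affine}
x_0x_2=-x_3^2(1+x_3).
\end{equation}
Put $\A_1=\{3,5,7\}$, $\A_2=\{1,6,8\}$, $\A_3=\{9,10\}$ and
\[
\mathbf{h}=\m_0-\m_2=(0,-2,-1,2,1,2,0,-2,1,-1).
\]
For $e\in\Z_{\ge0}^{10}$, let
\[
u_1=e_3+e_5+2e_7,\qquad u_2=e_1+e_6+e_8,\qquad u_3=e_9+e_{10}.
\]
We call $e$ \emph{reduced} if its support is contained in an edge of the graph formed by the three paths
\[
2-3-7-5-4,\qquad 2-8-1-6-4,\qquad 2-10-9-4.
\]
We say that $e$ is \emph{compatible} with $x\in U(K_\p)$ if $\ord x_j=\langle\m_j-\m_1,e\rangle$ for all $j$. By \eqref{affine}, this means that
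\begin{equation}\label{compat}
\ord x_3=u_2-u_1,\qquad\ord(1+x_3)=u_3-u_1,\qquad\ord(x_0/x_2)=\langle\mathbf{h},e\rangle.
\end{equation}
Exchanging $x_0$ and $x_2$ corresponds to the permutation $\iota=(2\,4)(3\,5)(6\,8)(9\,10)$ of the indices.

\begin{lemma}\label{param}
Exactly one reduced vector $e$ is compatible with a given $x\in U(K_\p)$, and it satisfies $\|x\|_\p=q^{\langle\m_1,e\rangle}$.
\end{lemma}

\begin{proof}
If $e$ is reduced, at most one of $u_1,u_2,u_3$ is non-zero. By the ultrametric inequality, the first two equations in \eqref{compat} have exactly one non-negative solution of this kind. Choose $r$ such that only $u_r$ may be non-zero. For $r=1,2,3$ respectively, the vertices of the $r$-th path contribute to $(u_r,\langle\mathbf{h},e\rangle)$ the vectors
\begin{gather*}
(0,-2),(1,-1),(2,0),(1,1),(0,2);\qquad(0,-2),(1,-2),(1,0),(1,2),(0,2);\\
(0,-2),(1,-1),(1,1),(0,2).
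\end{gather*}
In each list, consecutive vectors span cones which subdivide the right half-plane. They have determinant $2$, so they form a basis of the lattice defined by $\langle\mathbf{h},e\rangle\equiv u_3-u_1\pmod2$. The prescribed pair lies in this lattice by \eqref{affine}, which proves existence and uniqueness. Finally, each edge is disjoint from the support of some $\m_j$. Therefore $\min_j\langle\m_j,e\rangle=0$, and this gives the value of $\|x\|_\p$.
\end{proof}

For $v\mid\infty$, let $\D y$ be $n_v$ times the Lebesgue measure, and let $\D^*y=\D y/|y|_v$. On $K_\p^*$, the Haar measure $\D^*y$ gives volume $1$ to the units. We equip $U(K_v)$ with the measure $\D^*x=\D^*x_2\D^*x_3=\D^*x_0\D^*x_3$.

At an archimedean place, the proof of lemma \ref{param} applies to $-\log_2|\cdot|_v$ up to bounded errors. Hence $U(K_v)$ is covered by sets $\mathcal{U}_e$, indexed by the reduced vectors, such that
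\begin{equation}\label{cells}
|x_j|_v\asymp2^{-\langle\m_j-\m_1,e\rangle}\quad\text{and}\quad\|x\|_v\asymp2^{\langle\m_1,e\rangle}\quad\text{on }\mathcal{U}_e,\qquad\operatorname{meas}(\mathcal{U}_e)\ll2^{-u_3}.
\end{equation}
The last bound holds because $|1+x_3|_v\asymp2^{-u_3}$ when $u_3>0$.

We now choose a M\"obius function. Call \emph{forbidden} the $18$ triples which have one element in each $\A_r$, together with the pairs
\begin{equation}\label{pairs}
\{3,5\},\quad\{6,8\},\quad\{2,j\}\ (j=1,4,5,6,7,9),\quad\{4,j\}\ (j=1,3,7,8,10).
\end{equation}
If $e$ is compatible with some $x$, the minimum of $u_1,u_2,u_3$ is attained at least twice. So if the support of $e$ meets two of the $\A_r$, it meets all three. It follows that such an $e$ is reduced if and only if its support contains no forbidden set. Expanding $\prod_F(1-\mathbf{1}_{F\subset\operatorname{supp}e})$, the product being over the forbidden sets, we get
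\begin{equation}\label{mobius}
\mathbf{1}_{e\text{ reduced}}=\sum_{D\subset\operatorname{supp}e}\mu(D).
\end{equation}
Here $\mu(\emptyset)=1$, and $\mu(D)=0$ unless $D$ is a union of forbidden sets. The use of triples, instead of the pairs they contain, is essential for the convergence of the Euler product in lemma \ref{euler}.

\section{Peyre's constant}\label{secpeyre}

Since the minimal desingularization $\widetilde V$ is split, the constant of \cite{Pe} is $c_{V,H}=\alpha(\widetilde V)\tau_H$, where
\begin{equation}\label{tamagawa}
\tau_H=\frac{\kappa^7}{|d_K|}\prod_{v\mid\infty}\tau_v\prod_\p\Big(1-\frac1q\Big)^9\tau_\p,\qquad\tau_v=\int_{U(K_v)}\frac{|x_3|_v}{\|x\|_v}\D^*x.
\end{equation}
Indeed, the Leray form is $\D x_2\D x_3/x_2$. Seven of the factors $1-1/q$ are the convergence factors, and the other two come from the normalization of $\D^*x$. Lemma \ref{param} gives the familiar value $(1-1/q)^2\tau_\p=1+7/q+1/q^2$.

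For $\z=(z_0,\dots,z_3)\in\mathbb{C}^4$, we write throughout
\[
(\beta_1,\dots,\beta_{10})=\sum_jz_j\m_j,\qquad s=1+z_0+z_1+z_2+z_3.
\]
In particular, $\beta_9=z_0$ and $\beta_{10}=z_2$. Integrals against $\D\z=(2\pi i)^{-3}\D z_0\D z_2\D z_3$ are taken with $s$ and $\Re\z$ fixed.

The ten curves $\eta_i=0$ generate $\Pic(\widetilde V)$ and its effective cone \cite{De}, and the vectors $\m_j-\m_1$ ($j\ne1$) form a basis of the relations between them. By definition, $6!\,\alpha(\widetilde V)$ is the integral of $\exp(-\langle-K_{\widetilde V},y\rangle)$ over the dual of the effective cone. Since $\prod\beta_i^{-1}$ is the Laplace transform of $\R_{\ge0}^{10}$, Fourier inversion gives, as in \cite{BT},
\begin{equation}\label{alpha}
6!\,\alpha(\widetilde V)=\int\frac{\D\z}{\beta_1\cdots\beta_{10}}\qquad(s=2,\ \Re z_j=1/4).
\end{equation}
Both $(\beta_1,\beta_9,\beta_{10})$ and $(\beta_6,\beta_7,\beta_8)$ are bases of the space of linear forms in $\z$ modulo $s-1$. So the integral converges absolutely, by the Cauchy--Schwarz inequality. The value $\alpha(\widetilde V)=1/8640$ is computed in \cite{LB}.

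\section{Proof of the main theorems}\label{secproof}

\subsection{Notation}

Let $T\ge2$. Until section \ref{conclusion}, we work in one of the following two situations.
\begin{itemize}
\item[(S)] The height is smooth. On the unit sphere, $\log F_v$ is bounded and its derivatives of order $j\ge1$ are $O_j(T^{j-1})$. Implied constants depend on $H$ only through these bounds.
\item[(Q)] We have $K=\Q$ and $H$ is standard.
\end{itemize}

Let $\bchi=(\psi_0,\psi_2,\chi)$ run over the triples in $\X^1$ with $\cond(\psi_0)=\cond(\psi_2)=1$. Set
\[
\chi_i=\psi_0^{m_{0i}-m_{1i}}\psi_2^{m_{2i}-m_{1i}}\chi^{m_{3i}-m_{1i}}\quad(1\le i\le10),\qquad\chi_0=\chi_9\chi_{10},\qquad\beta_0=\beta_9+\beta_{10}.
\]
Thus $\chi_9=\psi_0$ and $\chi_{10}=\psi_2$. The exponent of $\chi$ in $\chi_i$ is $1$ for $i\in\A_2$, $-1$ for $i=3,5$, $-2$ for $i=7$, and $0$ otherwise.

Write $b_i=\Re\beta_i$ and $b_*=\min(b_9,b_{10})$. Let $\Omega\subset\R^4$ be the open convex set of values of $\Re\z$ for which
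\begin{gather}
b_i>-1\quad(1\le i\le8),\qquad b_i+b_j>-1\quad\text{for all pairs in \eqref{pairs}},\label{adm1}\\
\min(b_0,b_9,b_{10})+\min(0,b_3,b_5,b_7)+\min(0,b_1,b_6,b_8)>-1.\label{adm2}
\end{gather}
All our estimates are locally uniform in $\Re\z$.

\subsection{The Euler product}

Let $\varpi$ be a uniformizer at $\p$, let $f$ be the exponent of $\p$ in the conductor of $\chi$, and put $X_i=\chi_{i,\p}(\varpi)q^{-1-\beta_i}$ for $0\le i\le10$. We define
\begin{equation}\label{local}
\mathcal{D}_\p=\sum_D\mu(D)\prod_{i\in D}X_i\sum_{l_0,\dots,l_8\ge0}X_0^{l_0}\cdots X_8^{l_8}\,W(u_1,u_2,k).
\end{equation}
Here $u_1$ and $u_2$ are computed from $e_i=l_i+\mathbf{1}_{i\in D}$, we have set $k=l_0+\#(D\cap\A_3)$, and
\[
W(u_1,u_2,k)=\begin{cases}q^k&\text{if }f=0\text{ and }k\le\min(u_1,u_2),\\
\chi_\p(-1)q^{u_1}(1-1/q)^{-1}&\text{if }u_1=u_2\le k-\max(f,1),\\
0&\text{otherwise.}\end{cases}
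\]
Finally, let $E(\bchi,\z)=\prod_\p\big(\mathcal{D}_\p\prod_{i=0}^8L_\p(1+\beta_i,\chi_i)^{-1}\big)$.

\begin{lemma}\label{euler}
For $\Re\z\in\Omega$, the product $E$ converges absolutely and is holomorphic. It is bounded if $\cond(\chi)=1$. If moreover
\begin{equation}\label{ram}
0\le b_9\le1+b_4,\qquad0\le b_{10}\le1+b_2,
\end{equation}
then $E\ll\cond(\chi)^{-1-b_0+\eps}$ for every $\chi$.
\end{lemma}

\begin{proof}
Let $r_1,r_2,r_3$ be the maxima of $|X_i|$ over $\A_1$, $\A_2$ and $\A_3\cup\{0\}$ respectively. Put $m=\min(u_1,u_2,k)$, so that $|W|\le2q^m$. By \eqref{adm2}, we have $qr_2r_3<1$, and the terms with $m\ge1$ contribute
\[
\ll\sum_{m\ge1}m^{O(1)}r_1(qr_2r_3)^m\ll qr_1r_2r_3.
\]
In a non-zero term with $m=0$ and $D\ne\emptyset$, the set $D$ contains no forbidden triple, so it contains a pair from \eqref{pairs}. These terms contribute $\ll\sum|X_iX_j|$, the sum being over those pairs. If $f=0$, the terms with $m=0$ and $D=\emptyset$ have $l_0=0$ or $u_1=u_2=0$. After multiplication by $\prod_{i=0}^8(1-X_i)$, they add up to
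\[
1-X_0+\frac{X_0}{1-1/q}\prod_{i\in\A_1\cup\A_2}(1-X_i)=1+O\big(|X_0|(r_1+r_2+q^{-1})\big).
\]
By \eqref{adm1} and \eqref{adm2}, all these errors are $O(q^{-1-\eta})$ for some $\eta>0$. This proves the first two assertions.

Now assume \eqref{ram} and $f\ge1$. It suffices to show that $\mathcal{D}_\p\ll|X_0|^f$. Only the terms with $u_1=u_2=m\le k-f$ occur. If $m=0$, then $9\in D$ forces $2\in D$, and $10\in D$ forces $4\in D$. Since $|X_2X_9|$ and $|X_4X_{10}|$ are at most $|X_0|$, these terms contribute $O(|X_0|^f)$. Suppose that $m\ge1$. We have $r_3\le1/q$ and $X_9X_{10}=X_0/q$. So $q^m$ times the product of the $k$ factors indexed by $0$, $9$ and $10$ has modulus at most $q^{m-1}|X_0|^{k-1}\le|X_0|^{k-m}$. The sum over the remaining variables is bounded, and we again obtain $O(|X_0|^f)$.
\end{proof}

\subsection{The archimedean integrals}

For $v\mid\infty$, let $g_v(x)=|x_0|_v^{z_0}|x_2|_v^{z_2}|x_3|_v^{1+z_3}\|x\|_v^{-s}$, and set
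\[
I(\bchi,\z)=\prod_{v\mid\infty}\int_{U(K_v)}\psi_{0,v}(x_0)\psi_{2,v}(x_2)\chi_v(x_3)g_v(x)\,\D^*x.
\]
With $\mathbf{b}=(b_1,\dots,b_{10})$, the estimates \eqref{cells} give
\begin{equation}\label{size}
|g_v|\asymp2^{-\langle\m_3+\mathbf{b},e\rangle}\ \text{ on }\mathcal{U}_e,\qquad\int_{\mathcal{U}_e}|g_v|\,\D^*x\ll2^{-\sum_i(1+b_i)e_i}.
\end{equation}
Hence $I$ is holomorphic and bounded for $\Re\z\in\Omega$.

\begin{lemma}\label{archS}
In situation \emph{(S)}, let $\Re\z\in\Omega$, $|\Im s|\le T$ and $\psi_0=1$. Put $\psi=\psi_2|\cdot|^{i\Im z_2}$ and $\omega=\chi|\cdot|^{i\Im z_3}$. Then
\[
I\ll(1+|z_0|)^{O_A(1)}\prod_{v\mid\infty}\Big(1+\frac{C_v(\psi)}{T^{n_v}}\Big)^{-A}\Big(1+\frac{C_v(\omega)}{T^{n_v}}\Big)^{-1-b_*+\eps}.
\]
The same holds with $(\psi_0,z_0)$ and $(\psi_2,z_2)$ exchanged.
\end{lemma}

\begin{proof}
We absorb $\Im z_2$ and $\Im z_3$ into the characters, and regard each factor of $I$ as a Fourier transform in $(x_2,x_3)\in(K_v^*)^2$. We split $g_v$ smoothly into pieces on which $\min(1,|1+x_3|)\asymp\Delta$, for $\Delta=1,1/2,1/4,\dots$. By \eqref{size}, the integral of $|g_v|$ over the support of a piece is $\ll\Delta^{n_v(1+b_*-\eps)}$.

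By \eqref{affine}, the invariant derivatives of $\log x_0$ of order $j\geq1$ are $O(1)$ in the variable $x_2$, and $O(\Delta^{-j})$ in the variable $x_3$. Up to powers of $1+|z_0|$, each invariant derivative of a piece therefore costs a factor $T$ in $x_2$ and a factor $T/\Delta$ in $x_3$. Integration by parts bounds its Fourier transform by
\[
\Delta^{n_v(1+b_*-\eps)}\big(1+C_v(\psi)T^{-n_v}\big)^{-A}\big(1+C_v(\omega)(\Delta/T)^{n_v}\big)^{-A}.
\]
We conclude by summing over $\Delta$.
\end{proof}

\begin{lemma}\label{archQ}
In situation \emph{(Q)}, let $\Re\z\in\Omega$ and $\Re s>0$. Then
\[
\frac Is\ll\sum_{\Delta=1,1/2,\dots}\ \sum_{r=2,3}\Delta^{b_*-\eps}\int\min\Big(\Delta,\frac{Y^{1/2}}{1+|\xi|}\Big)\frac{(1+\Delta|\xi|/Y)^{-A}}{(1+|\theta_2-\theta_0|)^A}\frac{\D\mathbf{t}}{\prod_j(1+|t_j|)}.
\]
The integral is over $t_0+\dots+t_3=\Im s$, and we have set $\theta_j=\Im z_j-t_j$, $Y=1+|\theta_0|$ and $\xi=\theta_3+r\theta_0$.
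\end{lemma}

\begin{proof}
We use the product of a smooth dyadic partition of unity in $|x_2|$, and of one in $x_3$ which localizes both $|x_3|$ and $|1+x_3|$. Each piece satisfies \eqref{cells} for some reduced $e$, and each $e$ occurs $O(1)$ times. Put $\Delta=2^{-u_3}$. Mellin convolution, applied to $\int_0^\infty\prod_j\mathbf{1}_{|x_j|\le y}\,y^{-s-1}\D y$, gives the absolutely convergent formula
\[
\frac{\|x\|^{-s}}{s}=\frac1{(2\pi i)^3}\int_{s_0+\dots+s_3=s}\prod_j\frac{|x_j|^{-s_j}}{s_j}\,\D s_0\D s_2\D s_3\qquad(\Re s_j>0).
\]
On a given piece, we take $\Re s_j=\eps'$ small, except for one index $j$ with $\langle\m_j,e\rangle=0$, and we write $t_j=\Im s_j$. The amplitude then has size $2^{-\langle\m_3+\mathbf{b},e\rangle+O(\eps'|e|)}$. For fixed $\Delta$, these sizes add up to $O(\Delta^{b_*-\eps})$.

By \eqref{affine}, the variables $x_2$ and $x_3$ separate, and the phase is
\[
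(\theta_2-\theta_0)\log|x_2|+(\theta_3+2\theta_0)\log|x_3|+\theta_0\log|1+x_3|.
\]
The normalized integral over $x_2$ is $\ll(1+|\theta_2-\theta_0|)^{-A}$. For the integral over $x_3$, suppose first that $|x_3|\asymp L\ll1$, and take $r=2$. The variable $\Delta^{-1}\log|x_3|$ runs over an interval of bounded length. In this variable, the phase has first derivative $\Delta\xi+O(L|\theta_0|)$, second derivative of size $\asymp L|\theta_0|$, and higher derivatives $O(L|\theta_0|)$. Put $Y'=1+L|\theta_0|\ll Y$. The second derivative test and integration by parts bound the normalized integral by
\[
\Delta Y'^{-1/2}(1+\Delta|\xi|/Y')^{-A-1}\ll\min\Big(\Delta,\frac{Y^{1/2}}{1+|\xi|}\Big)(1+\Delta|\xi|/Y)^{-A}.
\]
If $|x_3|$ is large, we replace $x_3$ by $1/x_3$ and obtain the same bound with $r=3$.
\end{proof}

\subsection{Application of the Poisson formula}

\begin{lemma}\label{poisson}
For $\Re s$ close to $9$ and $\Re z_j=(\Re s-1)/4$, we have
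\[
Z_{U,H}(s)=\frac1{\kappa^2|d_K|}\sum_{j\in\A_3}\ \sum_{\bchi:\,\chi_j=1}\int\frac{G(\beta_j)}{\beta_j}I(\bchi,\z)E(\bchi,\z)\prod_{i=0}^8L(1+\beta_i,\chi_i)\,\D\z.
\]
\end{lemma}

\begin{proof}
For $x\in U(K_\p)$ and $|\Re z|\le3$, set
\[
\varphi_\p(x,z)=\sum_{e\text{ compatible}}\ \sum_{D\subset\operatorname{supp}e}\mu(D)\,q^{-s\langle\m_1,e\rangle+z(l_9-l_{10})},\qquad l_i=e_i-\mathbf{1}_{i\in D}.
\]
For $x\in U(K)$, let $\varphi(x,z)=\prod_{v\mid\infty}\|x\|_v^{-s}\prod_\p\varphi_\p(x,z)$. For almost all $\p$, a non-zero compatible vector satisfies $\langle\m_1,e\rangle\ge\max(1,u_3)$. The product therefore converges, and it is holomorphic and bounded in $z$. Lemma \ref{param} and \eqref{mobius} give $\varphi(x,0)=H(x)^{-s}$. By Cauchy's formula,
\begin{equation}\label{cauchy}
H(x)^{-s}=\frac1{2\pi i}\int_{\Re z=c}\big(\varphi(x,z)+\varphi(x,-z)\big)\frac{G(z)}z\D z,\qquad c=\frac{\Re s-1}4.
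\end{equation}

Consider the term $\varphi(x,z)$, and take $z_0=z$ and $z_2=z_3=c$. By the product formula, $\varphi(x,z)=\prod_vg_v(x)$, where $g_\p=|x_0|_\p^{z_0}|x_2|_\p^{z_2}|x_3|_\p^{1+z_3}\varphi_\p$. The weight of $(e,D)$ in $g_\p$ is
\[
\mu(D)\,q^{-\beta_0l_{10}}\prod_{i=1}^8q^{-(1+\beta_i)e_i}\prod_{i\in D\cap\A_3}q^{-\beta_i},
\]
which does not depend on $l_9$. Rename $l_{10}$ as $l_0$ and define $k$ as in \eqref{local}. Summation over $l_9\geq 0$ replaces compatibility by the conditions
\begin{equation}\label{coset}
\ord x_2=\langle\m_2-\m_1,e\rangle,\qquad\ord x_3=u_2-u_1,\qquad\ord(1+x_3)\ge k-u_1,
\end{equation}
which do not involve $e_9$. They define either the empty set or a coset of a compact open subgroup of $(K_\p^*)^2$. Thus $\prod_\p g_\p$ is a linear combination of characteristic functions of cosets of compact open subgroups in the finite ideles. Its coefficients are absolutely summable, because $c>1$.

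By \eqref{size}, the function $\prod_{v\mid\infty}g_v$, extended by zero where some $x_{3,v}=-1$, is continuous on $(K_\infty^*)^2$. It decays exponentially in the logarithms of the coordinates. By lemmas \ref{archS} and \ref{archQ}, its Fourier transform is integrable over the characters with a given restriction to the finite units, uniformly in this restriction and with polynomial dependence on $z$. In lemma \ref{archQ}, we use here that for fixed $s$ the region $\max|t_j|\asymp T'$ has mass $O(T'^{-1+\eps})$ for $\prod(1+|t_j|)^{-1}\D\mathbf{t}$. Moreover, a coset of volume $1/N$ has a Fourier transform of modulus $1/N$, supported on $N$ such restrictions.

We may therefore apply the Poisson formula for $(K^*)^2$ to each coset and sum the results. The points with $x_3=-1$ contribute nothing. The group of idele classes of norm one has volume $\kappa|d_K|^{1/2}$, which gives the constant in the statement.

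It remains to integrate $g_\p$ against $\psi_{2,\p}(x_2)\chi_\p(x_3)$. The result vanishes unless $\psi_2$ is unramified at $\p$. Write $x_3=y\varpi^{u_2-u_1}$ with $y$ a unit. The last condition in \eqref{coset} is automatic if $k\le\min(u_1,u_2)$. Otherwise, it means that $u_1=u_2$ and $y\equiv-1\pmod{\p^{k-u_1}}$. In all cases, the integral of $\chi_\p(y)$ is $q^{-k}W(u_1,u_2,k)$. So the local transform is $\mathcal{D}_\p$, and we obtain the term $j=9$.

The term $\varphi(x,-z)$ of \eqref{cauchy} is treated in the same way, with $z_2=z$ and the coordinates $(x_0,x_3)$. It gives the same expression \eqref{local}, and hence the term $j=10$.
\end{proof}

\subsection{Separation of the poles}

We insert \eqref{flat} for each of the nine $L$-functions in lemma \ref{poisson}. The polar part of the factor $i=0$ only occurs when $\chi_9=\chi_{10}=1$. In this case the two values of $j$ combine into
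\[
\frac{\kappa G(\beta_0)}{\beta_9\beta_{10}}\cdot\frac{\beta_{10}G(\beta_9)+\beta_9G(\beta_{10})}{\beta_9+\beta_{10}}.
\]
Since $G$ is even, the last quotient is entire. It equals $1$ at the origin. Consequently, $\kappa^2|d_K|Z_{U,H}(s)$ is a finite sum of \emph{blocks}
\begin{equation}\label{block}
\sum_{\bchi:\,\chi_i=1\ (i\in S)}\int\frac{\Phi}{\prod_{i\in J}\beta_i}\,I\,E\prod_{i\in S^\flat}L^\flat(\beta_i,\chi_i)\,\D\z.
\end{equation}
Here $J\subset S\subset\{1,\dots,10\}$, the set $S$ meets $\A_3$, and $S^\flat$ consists of $\{1,\dots,8\}\setminus S$, together with $0$ if $\A_3\not\subset S$. The function $\Phi$ is an entire function of $(\beta_i)_{i\in S}$, rapidly decreasing in their imaginary parts. Initially $J=S$. On the contour of lemma \ref{poisson}, each block converges absolutely.

Call $J$ \emph{free} if the linear form $s-1$ is not in the span of the $\beta_i$ with $i\in J$.

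\begin{lemma}\label{reduce}
Each block is a linear combination of blocks with free $J$, each multiplied by some $(s-1)^{-k}$ with $0\leq k\le7$. Unless the original set $J$ has ten elements, only $k\le6$ occurs.
\end{lemma}

\begin{proof}
If $s-1=\sum_{i\in J}c_i\beta_i$, we multiply the integrand by $\sum c_i\beta_i/(s-1)$. Each term with $c_i\ne0$ removes $i$ from $J$, without changing the rank of $(\beta_i)_{i\in J}$ modulo $s-1$. The process thus stops after at most $\#J$ minus this rank steps. This difference is non-decreasing in $J$. Any nine of the $\beta_i$ have rank $3$ modulo $s-1$, by the remark following \eqref{alpha}, and the lemma follows.
\end{proof}

\begin{lemma}\label{free}
Let $J$ be free. After applying $\iota$ if necessary, we have $4\notin J$, and $J$ is disjoint from one of the sets
\[
\A_1,\quad\A_2,\quad\A_3,\quad\{1,6,9\},\quad\{5,6,9\},\quad\{1,5,6\}.
\]
\end{lemma}

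\begin{proof}
There is a real $\z$ with $s-1=1$ and $\beta_i=0$ for all $i\in J$. Using $\iota$, we may assume that $z_0\ge z_2$. Then $\beta_4=1+z_0-z_2>0$, so $4\notin J$. For $(i,j,k)\in\A_1\times\A_2\times\A_3$, we have the identity
\[
c_i\beta_i+\beta_j+\beta_k=(1+c_i)(s-1)+(h_i+h_j+h_k)(z_0-z_2)/2,
\]
where $c_3=c_5=1$ and $c_7=1/2$. So every such triple contained in $J$ has $h_i+h_j+h_k<0$. If $J$ meets all three sets $\A_r$, it follows that $6\notin J$ and that $J$ contains at most one of $1$, $5$ and $9$.
\end{proof}

We use the following eight real points, at each of which $s=7/8$.
\[
\begin{array}{c|c|rrrrrrrrrr}
&8\z&8b_1&8b_2&8b_3&8b_4&8b_5&8b_6&8b_7&8b_8&8b_9&8b_{10}\\\hline
\z^1&(4,3,5,-13)&-4&0&-2&-2&-3&-5&-4&-3&4&5\\
\z^2&(1,2,2,-6)&-3&0&0&-2&-1&-4&0&-2&1&2\\
\z^3&(0,-2,1,0)&1&0&-3&-2&-4&0&-6&2&0&1\\
\z^4&(0,2,1,-4)&-3&0&1&-2&0&-4&2&-2&0&1\\
\z^5&(-4,-2,-3,8)&1&0&1&-2&0&0&2&2&-4&-3\\
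\z^6&(-2,1,0,0)&-2&1&2&-3&0&-4&3&0&-2&0\\
\z^7&(-3,-1,0,3)&0&2&1&-4&-2&-3&0&3&-3&0\\
\z^8&(0,2,3,-6)&-3&2&1&-4&-2&-6&0&0&0&3
\end{array}
\]
All eight lie in the closure of $\Omega$, and the first two satisfy \eqref{ram} strictly.

Consider a block with free $J$, normalized as in lemma \ref{free}. We attach a point $\z^r$ to it as follows.
\begin{itemize}
\item If $S\cap(\A_1\cup\A_2)=\emptyset$, the block is of the \emph{first kind}, and $r=1$.
\item If $S\cap(\A_1\cup\A_2)=\{7\}$, it is of the \emph{second kind}, and $r=2$.
\item Otherwise it is of the \emph{third kind}, and $r=3,\dots,8$ according to the six cases of lemma \ref{free}.
\end{itemize}
In every case, $b_i\ge0$ at $\z^r$ for all $i\in J$.

We move $\Re\z$ along the half-open segment $[\z^0,\z^r)$, where $\z^0=(2,2,2,2)$. This segment lies in $\Omega$, and $b_i>0$ on it for $i\in J$. So the integrand of \eqref{block} is holomorphic in a tube around it. We show below that the integral of its absolute value, summed over $\bchi$, is locally bounded in such a tube. By Cauchy's theorem, the block then continues holomorphically to $\Re s>7/8$.

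We use the following two remarks in all the estimates.

First, when the majorant decays rapidly in some quantity, such as $\Im\beta_i$ for $i\in S$, we may treat this quantity as bounded. Indeed, where it has size $\lambda\ge1$, our estimates lose a factor $\lambda^{O(1)}$ and gain a factor $\lambda^{-A}$.

Secondly, our bounds for dyadic pieces are products of maxima of monomials, whose exponents are affine in $\Re\z$. They are thus logarithmically convex, and it suffices to evaluate them at $\z^0$ and $\z^r$. At $\z^0$, we have $M_p(b_i)=1$, $b_*=2$ and $b_0=4$, so that the conductor occurs with a negative exponent. If its exponent is at most $0$ at $\z^r$, it is therefore negative near every point of $[\z^0,\z^r)$. For the same reason, we omit arbitrarily small powers of the dyadic parameters.

\subsection{Summations over the characters}

\begin{lemma}\label{boundS}
In situation \emph{(S)}, each block with free $J$ is holomorphic for $7/8<\Re s\le 9$. It is $O(T^{21n/8})$ for $7/8+\eps\leq\Re s\leq 9$ and $|\Im s|\le T$.
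\end{lemma}

\begin{proof}
Since $S$ meets $\A_3$, one of the two forms of lemma \ref{archS} applies. We may assume that $C_v(\psi)\ll T^{n_v}$, so that $\psi$ runs over a set of measure $O(T^n)$. For $i\in\A_1\cup\A_2$, the factor $L^\flat(\beta_i,\chi_i)$ has the form $L^\flat(b_i,\omega^a\omega')$ of lemma \ref{moments}, with $\omega'$ independent of $\omega$. The factors with $i=0,2,4$ are independent of $\omega$. For blocks of the first two kinds, their product is $O(T^{n/8+\eps})$ by \eqref{convex}.

\emph{First kind.} We restrict $\omega$ to $\cond(\omega)\asymp Q$ and $T^{n_v}+C_v(\omega)\asymp R_v$. We apply H\"older's inequality with
\begin{equation}\label{p1}
(p_1,p_3,p_5,p_6,p_7,p_8)=(6,12,6,8,6,6),\qquad\sum_i1/p_i=7/8.
\end{equation}
By lemmas \ref{moments}, \ref{euler} and \ref{archS}, the contribution is
\[
\ll T^{17n/8}Q^{1-b_0}(R/T^n)^{-b_*}\prod_iM_{p_i}(b_i).
\]
Put $\varrho=\max(1,R/Q)$. Then
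\[
M_6(-\tfrac12)=\varrho^{1/12},\quad M_6(-\tfrac38)\le\varrho^{1/48},\quad M_{12}(-\tfrac14)=\varrho^{1/24},\quad M_8(-\tfrac58)=(QR)^{1/8}\varrho^{1/16}.
\]
At $\z^1$, we have $b_0=9/8$ and $b_*=1/2$, and therefore
\begin{equation}\label{key}
Q^{1-b_0}\prod_iM_{p_i}(b_i)\le R^{1/8}\varrho^{5/16}.
\end{equation}
The bound at $\z^1$ is thus at most $T^{41n/16}(R/T^n)^{-1/16}$. On the segment, the dyadic sums converge and give $O(T^{21n/8})$.

\emph{Second kind.} Here $\chi_7=1$ and $\Im\beta_7$ is bounded. Given $\psi$, the relevant $\omega$ with $\cond(\omega)\asymp Q$ have measure $O(Q^{1+\eps})$, and we may take $R_v\asymp T^{n_v}$. We use \eqref{convex} for $i=3$, and H\"older's inequality on this set with
\begin{equation}\label{p2}
(p_1,p_5,p_6,p_8)=(10,32,8,16),\qquad\sum_i1/p_i=51/160.
\end{equation}
We extend each moment to the whole of $\X(Q,\mathbf{R})$. The contribution is then
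\[
\ll T^{9n/8}Q^{-b_0}(QR)^{51/160}\prod_iM_{p_i}(b_i).
\]
At $\z^2$, we have $b_0=3/8$ and $\prod M_{p_i}(b_i)\le R^{49/160}$. This gives $T^{7n/4}Q^{-9/160}$.

\emph{Third kind.} The set $S$ contains an index $i$ for which the exponent of $\chi$ in $\chi_i$ is $\pm1$. So $\cond(\chi)=1$, and $\psi$ determines $\omega$ up to a bounded shift. All the analytic conductors are $O(T^n)$. At each of $\z^3,\dots,\z^8$, we have $\sum_{i=0}^8\max(0,-b_i/2)\le15/16$. Hence \eqref{convex} gives the bound $O(T^{2n})$.

Since $T$ may be increased freely in (S), holomorphy holds without restriction on $\Im s$.
\end{proof}

\subsection{The standard height over $\Q$}

\begin{lemma}\label{boundQ}
In situation \emph{(Q)}, each block with free $J$ is holomorphic for $7/8<\Re s\le9$. Given $Q_0\ge2$, it can be written as $Z_1+Z_2$, where $Z_2$ is holomorphic for $5/6<\Re s\le9$ and, for all $T\ge Q_0$,
\[
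\int_{-T}^T\Big|\frac{Z_1(s)}s\Big|\D\Im s\ll T^{5/8+\eps}(T/Q_0)^{5/16},\qquad\int_{-T}^T\Big|\frac{Z_2(s)}s\Big|\D\Im s\ll T^{1/2+\eps}Q_0^{2/3}.
\]
These bounds are locally uniform in $\Re s$ in the respective strips.
\end{lemma}

\begin{proof}
We estimate the absolute value of the integrand, integrated over $\Im s$ as well. By the mean value property, this also gives the local boundedness needed to move the contour.

After inserting lemma \ref{archQ}, we have an integral over $\Im\z$ and $\mathbf{t}$, in a space of dimension $7$. We take as coordinates
\begin{itemize}
\item $t_0,t_1,t_2,t_3$ and $\theta_2-\theta_0$;
\item $\Im\beta_j$ for one $j\in S\cap\A_3$;
\item $\xi$ for a block of the first kind, and otherwise $\Im\beta_i$ for one $i\in S\cap(\A_1\cup\A_2)$.
\end{itemize}
We restrict to $\cond(\chi)\asymp Q$ and $T+\max|t_j|\asymp T'$. We then replace the largest $t_j$ by $\Im s$ as a coordinate, and note that
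\[
\frac1{1+\max|t_j|}\ll\frac T{T'}\cdot\frac1{1+|\Im s|}.
\]
We may assume that $\theta_2-\theta_0$ and the $\Im\beta_i$ with $i\in S$ are bounded. Then $Y\ll T'$, and we may also assume that $\xi\ll T'/\Delta$. The measure supplied by lemma \ref{archQ} is now dominated by
\[
\frac T{T'}\,T'^{1/2}\Delta^{b_*}\nu_R^{\otimes7}\quad(R\asymp T'/\Delta),\qquad\text{or by}\qquad\frac T{T'}\,\Delta^{1+b_*}\nu_R^{\otimes7}\quad(R\asymp T'),
\]
for the first kind and for the other kinds respectively.

Each $\Im\beta_i$ is a non-zero linear form in the coordinates. Lemmas \ref{marginal} and \ref{moments}, with a dyadic decomposition of $\nu_{cR}$, therefore give
\[
\Big(Q^{-2}\sum_{\cond(\chi)\le Q}\int|L^\flat(\beta_i,\chi_i)|^p\,\D\nu_R^{\otimes7}\Big)^{1/p}\ll(QR)^\eps M_p(b_i;Q,R)
\]
for $i\in\A_1\cup\A_2$. For $i=0,2,4$, the character $\chi_i$ is trivial, and the same holds with $M_p(b_i;1,R)$.

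For the third kind, we have $\chi=1$. At each of $\z^3,\dots,\z^8$, at most four of $b_0,\dots,b_8$ are negative. We use $p=4$ for these indices and \eqref{convex} for the others. Since $M_4(b;1,R)=R^{\max(0,-1/2-b)}$, the product is at most $R^{3/8}$. For the second kind, we use \eqref{p2}, and \eqref{convex} for the other factors. At $\z^2$, this gives $Q^{-9/160}R^{49/160+1/8}$. In both cases the sums over $Q$, $T'$ and $\Delta$ converge and give $O(T^{1/2})$, and we take $Z_2=0$.

For the first kind, let $Z_2$ be the contribution of $\cond(\chi)\le Q_0$. To estimate $Z_1$, we supplement \eqref{p1} with $p_4=8$, and note that $M_8(-1/4;1,R)=1$. By \eqref{key}, the bound at $\z^1$ is
\[
TT'^{-1/2}\Delta^{1/2}R^{1/8}\max(1,R/Q_0)^{5/16},\qquad R\asymp T'/\Delta.
\]
Since $1/8+5/16<1/2$, the sums over $T'$ and $\Delta$ are dominated by $T'\asymp T$ and $\Delta=1$. This gives the first estimate.

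The sum over $\chi$ in $Z_2$ is finite, and we move the contour towards $\z=(1,2,3,-8)/12$ instead. At this point, $s=5/6$ and
\[
12\,\mathbf{b}=(-4,0,-1,-4,-3,-6,-2,-2,1,3).
\]
The point lies in $\Omega$ and satisfies \eqref{ram}, and $b_i\ge0$ for $i\in J\subset\{2,9,10\}$. For each negative $b_i$, we take $p_i=-2/b_i$. These exponents are even integers, their reciprocals add up to $11/12$, and $M_{p_i}(b_i)=1$. The resulting bound is $TT'^{-1/2}\Delta^{1/12}Q^{2/3}$, which gives the second estimate.
\end{proof}

\subsection{Conclusion}\label{conclusion}

Lemmas \ref{reduce}, \ref{boundS} and \ref{boundQ} show that $(s-1)^7Z_{U,H}(s)$ is holomorphic for $\Re s>7/8$ in both situations. They also give its polynomial growth, by the mean value property in situation (Q). By Landau's theorem, the Dirichlet series $Z_{U,H}(s)$ converges for $\Re s>1$.

We now compute the leading term at $s=1$. By lemma \ref{reduce}, only the block with $J=S=\{1,\dots,10\}$ can have a pole of order $7$. In this block, $\bchi$ is trivial and $\Phi(0)=\kappa^9$. For real $s>1$, we move its contour to $\Re z_j=(s-1)/4$ and rescale $\z$ by $s-1$. Dominated convergence and \eqref{alpha} give
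\[
\lim_{s\to1}(s-1)^7Z_{U,H}(s)=6!\,\alpha(\widetilde V)\frac{\kappa^7}{|d_K|}I(\mathbf{1},0)E(\mathbf{1},0).
\]
At $\z=0$, we have $g_v=|x_3|_v\|x\|_v^{-1}$ at every place. So $I(\mathbf{1},0)=\prod_{v\mid\infty}\tau_v$ and $\mathcal{D}_\p=\tau_\p$. Comparing with \eqref{tamagawa}, we find
\begin{equation}\label{leading}
\lim_{s\to1}(s-1)^7Z_{U,H}(s)=6!\,c_{V,H}.
\end{equation}

In situation (Q), lemma \ref{boundQ} with $Q_0=2$ shows that $Z_{U,H}(s)/(s(s+1))$ is integrable on $\Re s=7/8+\eps$, since $5/8+5/16<1$. The left-hand side of \eqref{cesaro} is the inverse Mellin transform of this function. Moving the contour to that line completes the proof of theorem \ref{zeta}.

To prove theorem \ref{main}, we bound the sharp cut-off from above and below by smooth functions $w$. These equal $1$ on $[0,1-c/T]$, vanish on $[1+c/T,\infty)$ and satisfy $w^{(j)}\ll_jT^j$, where $c$ is a suitable constant. In fixed strips in $\Re s>0$, their Mellin transforms satisfy
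\[
\widehat w(s)\ll|s|^{-1}(1+|s|/T)^{-A},\qquad\widehat w(s)=1/s+O(1/T).
\]

In situation (Q), we apply Mellin inversion to $\sum w(H(x)/B)$ and use lemma \ref{boundQ} with $Q_0=T$. We move the parts $Z_1$ to $\Re s=7/8+\eps$ and the parts $Z_2$ to $\Re s=5/6+\eps$. For $T\le B$, we obtain
\[
N_{U,H}(B)=\operatorname*{Res}_{s=1}\frac{Z_{U,H}(s)B^s}s+O\Big(B^\eps\big(BT^{-1}+B^{7/8}T^{5/8}+B^{5/6}T^{7/6}\big)\Big).
\]
For $T=B^{1/13}$, each of the three terms equals $B^{12/13}$. By \eqref{leading}, the residue has the required form.

Finally, let $K$ and $H$ be arbitrary, and let $T$ be a power of $2$. We average $\log F_v$ against a smooth probability density on the orthogonal or unitary group, concentrated at scale $1/T$ around the identity. As $F_v$ is Lipschitz, this yields a height $H_T=H(1+O(1/T))$ which satisfies (S), with constants independent of $T$. The function
\[
(s-1)^7G(s)\big(Z_{U,H_{2T}}(s)-Z_{U,H_T}(s)\big)
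\]
is $O(1/T)$ on $\Re s=1+\eps$, by comparison of the Dirichlet series. It is $O(T^{3n})$ on $\Re s=9/10$, by lemma \ref{boundS}. The three lines theorem shows that it is $O(T^{-1+O(\eps)})$ for $|s-1|\le\eps$.

The principal part of $Z_{U,H_T}$ at $1$ therefore converges as $T\to\infty$, with an error $O(T^{-1+\eps})$ in each coefficient. The limit has leading coefficient $6!\,c_{V,H}$, by \eqref{leading} and \eqref{tamagawa}. Mellin inversion for $\sum w(H_T(x)/B)$ and lemma \ref{boundS} now give, for $T\le B$,
\[
N_{U,H}(B)=c_{V,H}BP(\log B)+O\Big(B^\eps\big(BT^{-1}+B^{7/8}T^{21n/8}\big)\Big),
\]
where $P$ is monic of degree $6$ and independent of $T$. The choice $T\asymp B^{1/(21n+8)}$ completes the proof of theorem \ref{main}.

\end{document}
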